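# Counting lines on K3 sextics and octics by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove without a computer that a smooth complex K3 sextic contains at most 42 lines and a smooth K3 octic at most 36. We also obtain the bound 36 in degree 12 and the bound 24 in every degree $2D\ge42$. These bounds are part of a theorem of Degtyarev, whose proof is a machine enumeration. We do not recover the rest of that theorem, namely the remaining degrees and the list of exceptional configurations.

## 1. Introduction

The ground field is $\mathbb C$.

### 1.1. The line counting problem

Let $X\subset\mathbb P^{D+1}$ be a smooth K3 surface of degree $2D$, with hyperplane class $h$. Its *Fano graph* $\operatorname{Fn}X$ has the lines of $X$ as vertices, two being adjacent when they meet. Degtyarev [D1, Theorem 1.2] proved that $|\operatorname{Fn}X|\le M(D)$, where $M(D)$ is as follows.

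| $D$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9, 10 | 14 | other |
|---|---|---|---|---|---|---|---|---|---|---|
| $M(D)$ | 64 | 42 | 36 | 30 | 36 | 30 | 32 | 25 | 28 | 24 |

He also listed all graphs exceeding a second threshold $\bar M(D)$, and showed that both bounds are attained when $D\le20$, $D\equiv1\pmod3$, or $D\equiv2\pmod4$. His central cases were sextics and octics, where the bounds had been conjectured in [D2]. All proofs of these two bounds known to me, including the extensions to singular surfaces [DR1, DR2], enumerate lattices by computer.

### 1.2. Principal results

**Theorem 1.1** (see §§3.4, 4.6, 5.1, 5.3). *Let $X\subset\mathbb P^{D+1}$ be a smooth K3 surface of degree $2D$. Then*

1. *$|\operatorname{Fn}X|\le42$ if $D=3$;*
2. *$|\operatorname{Fn}X|\le36$ if $D=4$ or $6$;*
3. *$|\operatorname{Fn}X|\le24$ if $D\ge21$.*

**Addendum 1.2** (see §5.4). *The bounds are attained for $D=3,4$ and for each $D\ge21$ with $D\equiv1\pmod3$ or $D\equiv2\pmod4$.*

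**This falls short of the full theorem of [D1].** For $D\ge21$, where $M=\bar M=24$, we obtain its entire statement. For $D=3,4,6$ we obtain the optimal upper bound, but not the classification above $\bar M(D)$, the sharpness of $\bar M(D)$, or the extremal example for $D=6$. We do not treat $D=2$, $D=5$, or $7\le D\le20$. No result of [D1] is used in the proofs.

### 1.3. Earlier work

Miyaoka's bound $|\operatorname{Fn}X|\le24D/(D-2)$ [M] already gives $M(D)$ for $D=6,8,14$ and $D>50$. For sextics and octics it gives 72 and 48. Rams and Schütt [RS] obtain the bound 24 for $D>42$ from elliptic pencils.

From [D1] we take the division into cases by short cycles, the splitting of the lines into fiber components and sections, and the use of the Hodge index theorem to limit the latter. The valency bounds, the count in Lemma 3.3, and the bound 33 in §4.1 also appear there and are reproved here.

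Bounding line counts by the rank of a positive semidefinite matrix is an idea of Elkies (see [DR1, §1.3]). In §3.3 we localize it at one line, in the spirit of the three-point bounds of Bachoc and Vallentin. The projections in §4 are a form of Shioda's height pairing. We also borrow Voronoi's argument modulo 2 (§4.2), the ternary codes of cusps studied by Barth (§3.1), and zero forcing from spectral graph theory (§5.3).

### 1.4. Contents of the paper

In §2 we collect standard facts and dispose of the graphs of girth at least 5. Sextics are treated in §3, where the main step is a single quadratic inequality. In §4 the octic problem is reduced to counting points in dimension at most 3. Higher degrees and examples are in §5.

## 2. Preliminaries

For the general facts on K3 surfaces used below, see [H] and [SD]. Subgraphs are always induced.

### 2.1. Classes of small degree

The lattice $\operatorname{NS}(X)$ is even and hyperbolic of rank at most 20. Put $\deg x=x\cdot h$, and call $x$ a *root* if $x^2=-2$. If $x\ne0$ and $x^2\ge-2$, then $x$ or $-x$ is effective. Hence no root has degree 0, every root of degree 1 is a line, and no isotropic class has degree 1 or 2.

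An isotropic class of the least possible positive degree is primitive. It is also nef, since otherwise a reflection would lower its degree. So it is the fiber class of an elliptic pencil.

Each affine Dynkin diagram in $\operatorname{Fn}X$ supports a fiber of an elliptic pencil. The degree of this fiber is $k+1$ for $\tilde A_k$, $2k-2$ for $\tilde D_k$, and at least 12 for $\tilde E_k$.

### 2.2. Elliptic pencils

Fix $\Gamma\subset\operatorname{Fn}X$ and a pencil with fiber class $f$ of degree $d$. A line $l$ is *vertical* if $l\cdot f=0$ and *horizontal* otherwise. It is a *section* if $l\cdot f=1$. Let $n$ and $m$ be the numbers of vertical and horizontal lines in $\Gamma$. Let $p$ be the number of *full* fibers, those with all components in $\Gamma$.

The Euler numbers of the fibers add up to 24. For a singular fiber the Euler number is at least the number of components, with strict inequality for types $\tilde D$ and $\tilde E$.

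On $W=f^\perp/\mathbb Zf$ we use the positive definite form $\langle x,y\rangle=-x\cdot y$, and call $|x|^2=\langle x,x\rangle$ the *norm*. We have $\operatorname{rank}W\le18$, and the vertical lines span a sublattice of rank $n-p$. Thus
$$n\le24,\qquad n-p\le18.\tag{2.1}$$

A class $\sigma$ with $\sigma\cdot f=1$ defines a vector $\bar\sigma=\sigma-h/d\in W\otimes\mathbb Q$. For two such classes and a vertical line $l$,
$$\langle\bar\sigma,\bar\tau\rangle=-\sigma\cdot\tau+\frac{\deg\sigma+\deg\tau}{d}-\frac{2D}{d^2},\qquad\langle\bar\sigma,l\rangle=\frac1d-\sigma\cdot l.\tag{2.2}$$

**Lemma 2.1.** *If $D>d$, then $m\le d^2/(D-d)$.*

*Proof.* Let $x$ be the sum of the horizontal lines, and put $b=x\cdot f\ge m$. The class $x-bh/d$ is orthogonal to $f$, so its square is nonpositive. Therefore
$$-2m\le x^2\le\frac{2b(md-Db)}{d^2}\le-\frac{2m^2(D-d)}{d^2}.\qquad\square$$

### 2.3. Relations between lines

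Let $K(\Gamma)$ be the kernel of $\mathbb R^\Gamma\to\operatorname{NS}(X)\otimes\mathbb R$. Its dimension is at least $|\Gamma|-20$. Intersecting a relation $x\in K(\Gamma)$ with $h$ and with each $v\in\Gamma$ gives
$$\sum_wx_w=0,\qquad\sum_{w\sim v}x_w=2x_v.\tag{2.3}$$

**Proposition 2.2.** *If $\operatorname{Fn}X$ has no triangles or quadrangles, then $|\operatorname{Fn}X|\le36$.*

*Proof.* Suppose that $\Gamma$ consists of 37 lines. Let $v\in\Gamma$ have valency $k$, with $r$ vertices at distance 2. By (2.3) and the girth assumption, a relation $x$ sums to $2x_v$ over the neighbors of $v$, to $(4-k)x_v$ over the vertices at distance 2, and to $(k-7)x_v$ over the more distant ones.

Define $\varphi_v\in\mathbb R^\Gamma$ to be $8+7k$ at $v$, and $17,-3,-10$ on these three sets. Its standard inner product with every relation $x$ is $100x_v$. So $\varphi_v/100$ and the $v$-th basis vector have the same orthogonal projection to $K(\Gamma)$. Summing squared lengths,
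$$10^4\dim K(\Gamma)\le\sum_v\bigl[(8+7k)^2+289k+9r+100(36-k-r)\bigr].$$
Since $\sum_vr=\sum_vk(k-1)$, the right side equals
$$\sum_v(3664+392k-42k^2)\le37\cdot4574<17\cdot10^4.$$
This contradicts $\dim K(\Gamma)\ge17$. $\square$

## 3. Sextics

In this section $D=3$, so $X$ is the intersection of a quadric and a cubic. A *cubic pencil* is an isotropic class of degree 3. The sum of a triangle of lines is an example.

### 3.1. Sextics with a cubic pencil

**Lemma 3.1.** *If $X$ has a cubic pencil $f$, then $|\operatorname{Fn}X|\le42$.*

*Proof.* The class $h-f$ is a second cubic pencil. Each line is vertical for one pencil and a section of the other. If there are 43 or more lines, we may assume that $f$ has at least 22 vertical lines. By (2.1) it also has a section $s$.

Let $a$ be the number of fibers made of a line and a conic. Then $3p+a\ge22$ and $3p+2a\le24$, so $p\ge7$. Choose seven full fibers, and let $a_i,b_i$ be the lines of the $i$-th one disjoint from $s$. The class
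$$v=h-3s-7f+\sum_{i=1}^7(a_i+b_i)$$
has square $-4$ and is orthogonal to $f$, $s$, and all $a_i,b_i$.

The quadratic space $H^2(X;\mathbb F_3)$ has dimension 22 and determinant $-1$. The ten classes $f,s,v,a_i+b_i$ span a subspace of determinant $(-1)(-4)(-2)^7=1$ in $\mathbb F_3$. Its orthogonal complement has dimension 12 and determinant $-1\ne(-1)^6$. So the totally isotropic subspaces of the complement have dimension at most 5.

The seven classes $a_i-b_i$ span such a subspace. Hence they satisfy a two-dimensional space of relations modulo 3. A relation with $w>0$ nonzero coefficients gives an integral class $\frac13\sum\pm(a_i-b_i)$ of degree 0 and square $-2w/3$. This class is not a root, so $w=6$.

The eight nonzero relations thus have 48 nonzero coefficients in total. But each of the seven coordinates is nonzero in at most six of them, a contradiction. $\square$

### 3.2. The valency bound

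For the rest of the section, assume that $X$ has no cubic pencil. In particular, there are no triangles.

**Lemma 3.2.** *Every line $l$ meets at most nine others.*

*Proof.* Projection from $l$ is the morphism $\pi\colon X\to\mathbb P^2$ given by $H=h-l$. Since $H^2=2$, it is generically a double covering. The branch curve $B$ is a reduced sextic, and contracted curves map to singular points of $B$.

An irreducible contracted curve $C$ is coplanar with $l$, so $\deg(C+l)\le3$. If $C$ were a conic, $C+l$ would be a cubic pencil. Hence the contracted curves are exactly the lines $a_1,\dots,a_\nu$ meeting $l$. They are pairwise disjoint, so they give $\nu$ distinct singular points of $B$ on the curve $\pi(l)$. This curve has degree at most $H\cdot l=3$.

If $\pi(l)\not\subset B$, Bézout's theorem gives $2\nu\le18$.

Otherwise $\pi(l)$ is an irreducible cubic component of $B$, and its pull-back is $3H=2l+\sum c_ia_i$. Intersecting with $a_i$ gives $c_i=1$, and taking degrees gives $\nu=13$. However, a cubic component of $B$ contains at most $1+9$ singular points of $B$. $\square$

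Following [D1], call a subgraph $K_{2,3}$ a *biquadrangle*.

**Lemma 3.3.** *If there is a biquadrangle, then $|\operatorname{Fn}X|\le42$.*

*Proof.* The sum $x$ of its five lines has square 2. So $h-x$ is a root of degree 1, that is, a line. It completes the biquadrangle to a $K_{3,3}$ with sum $h$. Every other line meets one of these six, so the total is at most $6+6(9-3)=42$. $\square$

### 3.3. Configurations without a biquadrangle

**Lemma 3.4.** *If there is no biquadrangle, then $|\operatorname{Fn}X|\le42$.*

*Proof.* Suppose that $\Gamma$ consists of 43 lines. Projection to $h^\perp$ shows that the matrix $G=(1-6\,w\cdot w')_{w,w'\in\Gamma}$ is positive semidefinite of rank at most 19. Hence $(\operatorname{tr}G)^2\le19\operatorname{tr}G^2$. If all valencies were at most 7, we would get $(13\cdot43)^2\le19\cdot43\cdot379$, which is false.

So some $l\in\Gamma$ has $\nu\in\{8,9\}$ neighbors $a_1,\dots,a_\nu$ in $\Gamma$. From now on $w,w'$ run over the $N=42-\nu$ lines of $\Gamma$ disjoint from $l$. Let $k_{ww'}$ be the number of $a_i$ meeting both $w$ and $w'$, and put $\mu_w=k_{ww}$.

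Project to the orthogonal complement of the pairwise orthogonal classes $h-l,a_1,\dots,a_\nu$, and change the sign of the form. This is a Euclidean space of dimension at most $19-\nu$. In it,
$$y_{ww'}:=\langle w,w'\rangle=\frac{1-k_{ww'}}2-w\cdot w',\qquad\langle l,w\rangle=\frac{3-\mu_w}2,\qquad|l|^2=\frac{13-\nu}2.$$

For $w\ne w'$ we have $k_{ww'}\le1$, since there is no biquadrangle. If $k_{ww'}=1$, then $w\cdot w'=0$, since there is no triangle. Thus
$$4y_{ww'}^2+k_{ww'}=1\qquad(w\ne w').$$
For $w=w'$ the same expression equals $1+(3-\mu_w)^2+15-3\mu_w$. Put $\mu=\sum\mu_w$ and $\beta=\sum(3-\mu_w)^2/(13-\nu)$. Summing over all ordered pairs,
$$4\sum y_{ww'}^2+\sum k_{ww'}=N^2+15N+(13-\nu)\beta-3\mu.\tag{3.1}$$

We bound both sums from below. The second is the sum of the squares of $\nu$ numbers with total $\mu$, so it is at least $\mu^2/\nu$.

The first term equals $\operatorname{tr}T^2$, where $T=2\sum_w\langle\,\cdot\,,w\rangle w$. This symmetric operator has trace $5N-\mu$, and its diagonal entry in the direction of $l$ is $\beta$. Hence
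$$\operatorname{tr}T^2\ge\beta^2+\frac{(5N-\mu-\beta)^2}{18-\nu}.$$

Substitute into (3.1) and complete the squares:
$$\Bigl(\beta-\frac{13-\nu}2\Bigr)^2+\frac{(5N-\mu-\beta)^2}{18-\nu}+\frac{(\mu+3\nu/2)^2}{\nu}\le N^2+15N+\frac{(13-\nu)^2+9\nu}4.$$
The three denominators on the left add up to 19. The Cauchy–Schwarz inequality therefore eliminates $\beta$ and $\mu$:
$$(10N+4\nu-13)^2\le19\bigl(4N^2+60N+(13-\nu)^2+9\nu\bigr).$$
For $\nu=8$ this reads $128881\le128459$, and for $\nu=9$ it reads $124609\le122227$. Both are false. $\square$

### 3.4. Proof of Theorem 1.1 for $D=3$

Lemmas 3.1, 3.3, and 3.4 cover all cases. $\square$

## 4. Octics

In this section $D=4$ and $\Gamma=\operatorname{Fn}X$. We assume that $|\Gamma|\ge37$ and derive a contradiction.

### 4.1. A pair of pencils

A cubic pencil would give $|\Gamma|\le24+9=33$ by Lemma 2.1. So there is none, and there are no triangles. All valencies are at most 7, for if $l$ met $a_1,\dots,a_8$, then $3l+\sum a_i-h$ would be a cubic pencil.

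By Proposition 2.2 there is a quadrangle. Its sum and the residual class are isotropic of degree 4. We thus have two pencils with
$$f+f'=h.$$
Each line is vertical for one and a section of the other. Name them so that $f$ has $n\ge19$ vertical lines. Its $m$ sections are the vertical lines of $f'$, and $n+m\ge37$.

The lines in a fiber, if any, form a quadrangle, an *edge* (two meeting lines, completed by a conic), or a *single line* (completed by a cubic). Let $p,b,a$ be the numbers of these for $f$. Then
$$n=4p+2b+a,\qquad4p+3b+2a\le24,\tag{4.1}$$
and likewise for $f'$. Two consequences will be used repeatedly.

- A pencil without a quadrangle has at most 16 vertical lines, with equality only for eight edges.
- A pencil with a quadrangle has at most $4(7-2)=20$ sections.

We work in the space $W\otimes\mathbb R$ of the pencil $f$, and write $s$ instead of $\bar s$ for a section. By (2.2), $\langle s,t\rangle=-s\cdot t$. The Gram matrix of the sections therefore has blocks $\tilde A_3$, $A_2$, $A_1$, with largest eigenvalues 4, 3, 2. So for each unit vector $\eta$,
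$$\sum_s\langle s,\eta\rangle^2\le4,\quad\text{and the sum is at most 3 if $f'$ has no quadrangle.}\tag{4.2}$$

A section has inner product $-\frac34$ or $\frac14$ with a vertical line, according as they meet or not. Inverting the Cartan matrices gives the following data.

- The projection of a section to a single line has norm $\frac9{32}$ if they meet, and $\frac1{32}$ otherwise.
- Its projection to an edge has norm $\frac7{24}$ if they meet, and $\frac18$ otherwise.
- The projections of two sections to a quadrangle have inner product $\frac5{16}$, $-\frac1{16}$, or $-\frac3{16}$, according as they meet the same, adjacent, or opposite lines. The difference of the projections has norm $0$, $\frac34$, or $1$, respectively.

Let $R\cong pA_3$ be the sublattice of $W$ generated by the quadrangles, and put $V=R^\perp\otimes\mathbb R$, so that $\dim V\le18-3p$. Let $\mathcal C=\{\bar\sigma:\sigma\cdot f=1\}$, a coset of $W$. The index $\tau$ of $R$ in its primitive closure is a power of 2.

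**Lemma 4.1.** *Each vector in the projection of $\mathcal C$ to $V$ has norm at least $2-5p/16$. Equality holds exactly for the projections of sections, and each of these comes from $\tau$ sections.*

*Proof.* The discriminant group of $A_3$ is $\mathbb Z/4$. So each $R$-orbit in $\mathcal C$ has exactly one element $\bar\sigma$ for which the intersection numbers of $\sigma$ with every quadrangle are $1,0,0,0$ in some order. Sections are of this form. The projection of such an element to $R\otimes\mathbb R$ has norm $5p/16$.

Add a multiple of $f$ to make $\sigma^2=-2$. Then $\sigma$ is effective, because $\sigma\cdot f>0$. By (2.2), $|\bar\sigma|^2=(3+\deg\sigma)/2\ge2$, with equality exactly when $\sigma$ is a line. Finally, each fiber of the projection consists of $\tau$ orbits of $R$. $\square$

In particular $p\ne6$, since otherwise $V=0$ would contain a vector of norm $\frac18$.

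### 4.2. Five quadrangles

**Lemma 4.2.** *One has $p\le4$.*

*Proof.* Let $p=5$. Then $\dim V\le3$, $n\le22$, and $15\le m\le20$. Denote projection to $V$ by a hat. Put $\Lambda=\hat W$ and $P=\{\hat s\}$. By Lemma 4.1, $P$ is the set of shortest vectors of the coset $\hat{\mathcal C}$, and their norm is $\frac7{16}$.

Two points of $P$ cannot be congruent modulo $2\Lambda$, as their midpoint would be a shorter vector of the coset. Hence $|P|\le8$.

Two sections with the same projection satisfy $4+2\,s\cdot t=|s-t|^2\le5$, so they are disjoint. Summing the $\tau$ sections over one point gives $2\tau\ge\frac7{16}\tau^2$, so $\tau\le4$. Since $m=\tau|P|$,
$$(\tau,|P|)=(2,8),\quad(4,4),\quad\text{or}\quad(4,5).$$
In the first two cases $m=16$ and $n\ge21$, so $V$ contains a vertical line $\ell$.

No two points of $P$ are antipodal. Otherwise $\hat{\mathcal C}=-\hat{\mathcal C}$ and hence $P=-P$. This is impossible if $|P|=5$. It is also impossible in the presence of $\ell$, whose inner products with $P$ lie in $\{\frac14,-\frac34\}$.

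If sections $s,t$ meet no common vertical line, then $16\langle\hat s,\hat t\rangle$ equals $-16\,s\cdot t$ plus five terms, each 1 or 3. For intersecting sections this odd integer exceeds $-7$, so
$$\langle\hat s,\hat t\rangle\ge-\tfrac5{16}.\tag{4.3}$$

Suppose that $s_0,s_1,s_2,s_3$ is a quadrangle of $f'$. Each vertical line meets exactly one $s_i$, so $16\langle\hat s_0,\hat s_2\rangle\ge5$. In $W$ we have $\sum s_i=f'-h=0$. This gives the contradiction
$$0=16\Bigl\langle\hat s_0,\sum\hat s_i\Bigr\rangle\ge7+5-5-5.$$
So the sections form eight edges, and $\ell$ is present.

The vectors $(s+t)/\sqrt2$ and $(s-t)/\sqrt6$, taken over these edges $\{s,t\}$, are orthonormal. By (4.3), the norms of their projections to $V$ add up to
$$\sum_{\{s,t\}}\Bigl(\frac7{12}+\frac23\langle\hat s,\hat t\rangle\Bigr)\ge8\cdot\frac38\ge\dim V.$$
Hence $V$, and with it $\ell$, lies in the span of the sections. If $\ell$ meets $j$ sections, projecting it to the eight edges gives $2=\frac18(8-j)+\frac7{24}j$. Thus $j=6$.

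On the other hand, $s\cdot\ell=\frac14-\langle\hat s,\ell\rangle$ depends only on $\hat s$. If $\tau=4$, then $4\mid j$. If $\tau=2$, then $P$ represents all eight classes of $\hat{\mathcal C}/2\Lambda$. On these classes $s\cdot\ell\bmod2$ is an affine function, so $j\in\{0,8,16\}$. Both contradict $j=6$. $\square$

### 4.3. A quadrangle of sections

We shall use the fact that the norms of nonzero vectors on one rational line differ by rational square factors.

**Lemma 4.3.** *The pencil $f'$ has a quadrangle.*

*Proof.* Otherwise $m\le16$ and $n\ge21$. Since $p\le4$, (4.1) forces $(p,b,a)=(4,2,1)$ and $m=16$. The orthogonal complement of the vertical lines has dimension at most 1. A section meeting $i$ edges and $j$ single lines projects to it with norm $(45-16i-24j)/96$. The numerator is 45, 29, or 13 if $j=0$, and 21 or 5 if $j=1$.

Among these numbers only 45 and 5 differ by a square factor. Not all numerators are 13, as an edge meets at most 12 sections. At least nine sections have $j=0$. So either all sixteen numerators are 29, or at least nine are 45. In both cases their sum exceeds $3\cdot96$, contrary to (4.2). $\square$

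It follows that $n\in\{19,20\}$ and $m\ge17$, and (4.1) gives $p\in\{3,4\}$. Fix a quadrangle $s_0,s_1,s_2,s_3$ of $f'$. Each vertical line meets exactly one $s_i$, and each $s_i$ meets at most five vertical lines. Number the quadrangle cyclically so that $s_0,s_1,s_2$ meet five each. The vectors
$$x=s_0-s_2,\qquad y=s_1-s_3,\qquad w=s_0+s_2=-s_1-s_3$$
are pairwise orthogonal, of norm 4.

The projection of $x$ to each vertical quadrangle has norm at least $\frac34$. Outside the quadrangles, $s_0\cup s_2$ meets $10-2p$ vertical lines. A single line so met contributes $\frac12$ to $|x|^2$. An edge contributes $\frac23$, whether one or both of its lines are met.

If just one line of some edge were met, we would have $|x|^2\ge3+\frac76$ for $p=4$, or $|x|^2\ge\frac94+\frac{11}6$ for $p=3$. Both exceed 4. So *every vertical edge joins $s_0$ to $s_2$, or $s_1$ to $s_3$*. In particular, $s_0$ and $s_2$ meet equally many single lines.

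Call a vertical quadrangle *straight* if $s_0,s_2$ meet opposite lines of it, and *twisted* otherwise. Let $c$ be the number of straight ones. The table lists the inner products of the projections of $x,y,w$, multiplied by 12. The product $xw$ vanishes in every row.

| Projection to | $xx$ | $yy$ | $ww$ | $xy$ | $yw$ |
|---|---|---|---|---|---|
| a straight quadrangle | 12 | 12 | 3 | 0 | 0 |
| a twisted quadrangle | 9 | 9 | 6 | $\pm3$ | 0 |
| an edge joining $s_0,s_2$ | 8 | 0 | 6 | 0 | 0 |
| an edge joining $s_1,s_3$ | 0 | 8 | 6 | 0 | 0 |
| two disjoint lines, at $s_0$ and $s_2$ | 12 | 0 | 3 | 0 | 0 |
| one line at $s_1$ | 0 | 6 | $3/2$ | 0 | $-3$ |
| one line at $s_3$ | 0 | 6 | $3/2$ | 0 | $3$ |

Subtracting rows from $(48,48,48,0,0)$ gives the corresponding products in an orthogonal complement. We denote the resulting entries $xx,yy,xy$ by $A,B,C$.

**Lemma 4.4.** *One has $p=4$.*

*Proof.* If $p=3$, then $(b,a)$ is $(4,0)$, $(3,1)$, or $(2,3)$ by (4.1). Project to the complement of all vertical lines. Then $A=5-3c$ or $1-3c$. Hence $c\le1$ and $A\in\{1,2,5\}$, while $3\mid C$.

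For $(4,0)$ the complement has dimension at most 1, and $B=A$. So $A^2=C^2$, which fails modulo 3.

In the other two cases the dimension is at most 2. The entry $yw$ is 3, and the entry $ww$ is $3k/2$, where $k=20+2c-4b-a\in\{7,9,11\}$. The Gram determinant vanishes, so $k(AB-C^2)=6A$. But $k$ does not divide $6A$. $\square$

For $i=0,1,2$, let $\ell_i$ be the unique vertical line outside the quadrangles that meets $s_i$. Then $\ell_1$ is disjoint from $\ell_0$ and $\ell_2$. Let $Z$ be the orthogonal complement of these three lines in $V$, so that $\dim Z\le3$. A possible fourth vertical line in $V$ is ignored. Denote projection to $Z$ by a tilde.

In $Z$ we have $A=4-3c$ if $\ell_0$ meets $\ell_2$, and $A=-3c$ otherwise. Also $B=6-3c$ and $C\equiv3c\pmod6$. The conditions $A\ge0$ and $C^2\le AB$ force $c=C=0$.

Put $u=w-y/2$. By the table, $\tilde x,\tilde y,\tilde u$ are pairwise orthogonal, with norms
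$$\bigl(\tfrac13,\tfrac12,\tfrac54\bigr)\ \text{ if }\ell_0\cdot\ell_2=1,\qquad\bigl(0,\tfrac12,\tfrac32\bigr)\ \text{ if }\ell_0\cdot\ell_2=0.\tag{4.4}$$
For a section $t$, write $\varepsilon_i=t\cdot\ell_i=\frac14-\langle t,\ell_i\rangle$.

### 4.4. The case $\ell_0\cdot\ell_2=1$

**Lemma 4.5.** *If $\ell_0$ meets $\ell_2$, then $m\le16$.*

*Proof.* Let $t$ be a section other than the $s_i$. Put $\delta=\varepsilon_0-\varepsilon_2$, so that $\delta^2=\varepsilon_0+\varepsilon_2$. As $t$ lies in another fiber of $f'$, it is orthogonal to $x,y,w$.

Each vertical quadrangle contributes odd multiples of $\frac18$ to $\langle t,x\rangle$ and $\langle t,y\rangle$, and $\pm\frac14$ to $\langle t,w\rangle$. To the products of $t$ with $x,y,u$, the edge contributes $\frac\delta3,0,\pm\frac14$. The line $\ell_1$ contributes $0,-q,q$, where $q=(1-4\varepsilon_1)/8$. Consequently,
$$\langle\tilde t,\tilde x\rangle=-\frac\alpha4-\frac\delta3,\qquad\langle\tilde t,\tilde y\rangle=\frac\beta8,\qquad\langle\tilde t,\tilde u\rangle=\frac\gamma8,$$
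where $\alpha,\beta,\gamma$ are integers and $\beta$ is odd.

By §4.1, $32|\tilde t|^2=19-\frac{16}3\delta^2-8\varepsilon_1$. Expanding $\tilde t$ in the orthogonal basis (4.4) gives
$$\tfrac25\gamma^2+\beta^2+6\alpha^2+16\alpha\delta+16\delta^2+8\varepsilon_1=19.$$
Thus $5\mid\gamma$. Also $\gamma\ne0$, since $1+6\alpha^2\not\equiv3\pmod8$.

For $\eta=\tilde u/|\tilde u|$ we obtain $\langle t,\eta\rangle^2=\gamma^2/80\ge\frac5{16}$. By (4.2) there are at most 12 such sections $t$. $\square$

### 4.5. The case $\ell_0\cdot\ell_2=0$

**Lemma 4.6.** *If $\ell_0$ and $\ell_2$ are disjoint, then $m\le16$.*

*Proof.* Now $\tilde x=0$. Define a vector
$$\ell_3:=2\tilde y=4(\tilde s_0+\tilde s_1).$$
Then $\ell_0,\dots,\ell_3$ are pairwise orthogonal of norm 2, and $\langle s_i,\ell_j\rangle=\frac14-\delta_{ij}$ for all $i,j$.

For any section $t$, each quadrangle and each of $\ell_0,\ell_1,\ell_2$ contributes a multiple of $\frac14$ to the integer $\langle t-s_0,s_0+s_1\rangle$. Hence $\varepsilon_3:=\frac14-\langle t,\ell_3\rangle$ is an integer. It is 0 or 1, because the projection of $t$ to $V$ has norm $\frac34$. Put $e(t)=\varepsilon_0+\dots+\varepsilon_3$.

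Let $E$ be the orthogonal complement of $\ell_0,\dots,\ell_3$ in $V$, so that $\dim E\le2$. Writing $t^\circ$ for the projection to $E$, we have
$$|t^\circ|^2=\frac{5-2e(t)}8,\qquad s_i^\circ=(-1)^i\frac{\tilde u}2,\qquad|t^\circ-t'^\circ|^2\in\tfrac14\mathbb Z.\tag{4.5}$$

*Step 1: $e(t)\le1$.* Otherwise $e(t)=2$, say $\varepsilon_i=\varepsilon_j=1$ with $i<j$. Consider $s_i+s_j-t$ if $j-i$ is odd, and $t+s_i-s_j+\ell_i$ if $j-i=2$. This vector lies in $\mathcal C$, has inner product $\frac14$ with every $\ell_k$, and projects to $\pm t^\circ$. Its projection to $V$ therefore has norm $\frac4{32}+\frac18<\frac34$, contrary to Lemma 4.1.

*Step 2: a point of $E$ is the image of at most two sections if $e=0$, and at most four if $e=1$.* Distinct sections satisfy $|t-t'|^2=4+2\,t\cdot t'$. If $e=0$ and $t^\circ=t'^\circ$, they must meet opposite lines in every quadrangle. This proves the first claim.

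If $e=1$ and $t^\circ=t'^\circ$, then $|t-t'|^2\le5$, so the sections are disjoint. Five such sections would have a sum of norm 10. Suppose that they meet the consecutive lines of a quadrangle $k_0,\dots,k_3$ times. As $\sum k_i=5$ is odd, the projection of the sum to this quadrangle has norm
$$\tfrac14\bigl[(k_0-k_2)^2+(k_1-k_3)^2+(\tfrac52-k_0-k_2)^2\bigr]\ge\tfrac5{16}.$$
Then $10\ge25\cdot\frac38+4\cdot\frac5{16}$, which is false.

*Step 3: the count.* In orthonormal coordinates with first axis $\mathbb R\tilde u$, write $t^\circ=(J,\xi)/\sqrt{24}$. By (4.5), $J=8\langle t^\circ,s_0^\circ\rangle$ is an integer and $J^2+\xi^2=15-6e$. Thus
$$\xi^2\in\{15,14,11,6\}\ \text{ if }e=0,\qquad\xi^2\in\{9,8,5,0\}\ \text{ if }e=1.$$
The two points with $\xi=0$ account for at most eight sections.

The seven nonzero values of $\xi^2$ are distinct modulo rational squares. So all remaining sections share the same $e$, $|J|$, and $|\xi|$. If $e=0$, they project to at most four points, and there are at most eight of them.

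If $e=1$, then $|J|\le2$. For $J\ne0$, the points $(J,\xi)$ and $(-J,\xi)$ cannot both occur, since their squared distance in $E$ is $J^2/6\notin\frac14\mathbb Z$. So there are at most two points, and again at most eight sections. $\square$

### 4.6. Proof of Theorem 1.1 for $D=4$

The assumption $|\operatorname{Fn}X|\ge37$ led to $m\ge17$ in §4.3. This contradicts Lemmas 4.5 and 4.6. $\square$

## 5. Higher degrees

### 5.1. Proof of Theorem 1.1 for $D=6$

A triangle or a quadrangle defines a pencil with $m\le8$ by Lemma 2.1, and then there are at most 32 lines. Otherwise Proposition 2.2 applies. $\square$

### 5.2. Fibers of small degree

Let $D\ge21$, and suppose that $\Gamma\subset\operatorname{Fn}X$ has exactly 25 vertices. Valencies are taken in $\Gamma$. By (2.1), the pencil of any affine Dynkin diagram in $\Gamma$ satisfies
$$m\ge1,\qquad m+p\ge7.\tag{5.1}$$

**Lemma 5.1.** *Every affine Dynkin diagram in $\Gamma$ has degree $d\ge9$, and its pencil has $m\ge4$.*

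*Proof.* Lemma 2.1 gives $m=0$ for $d\le4$, and $m\le1,2,3,4$ for $d=5,6,7,8$, respectively. Euler numbers give $p\le4$ for $d=5,6$, and $p\le3$ for $d\ge7$. In view of (5.1), it remains to exclude $d=8$, $m=4$, $p=3$.

In that case $n=21$, and the vertical lines span $W\otimes\mathbb Q$. The full fibers are of type $\tilde D_5$ or $\tilde A_7$. Three fibers $\tilde D_5$ and three further lines would need Euler number at least 25. So the vertical lines form $2\tilde D_5+\tilde A_7+A_1$.

The diagrams $\tilde A_2$ and $\tilde D_4$ are already excluded, so all valencies are at most 3. A horizontal line $s$ therefore meets one line of each full fiber and no other line of $\Gamma$. In particular it is a section.

The 18 vertical lines disjoint from $s$ form $2D_5+A_7+A_1$, and $\bar s$ has inner product $\frac18$ with each of them. The entries of the inverse Cartan matrices of $D_5,A_7,A_1$ add up to $30,42,\frac12$. By (2.2),
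$$144-2D=64|\bar s|^2=30+30+42+\tfrac12,$$
which is impossible. $\square$

### 5.3. Proof of Theorem 1.1 for $D\ge21$

Keep the assumptions of §5.2. By Lemma 5.1, $\Gamma$ has no cycle of length at most 8, no $\tilde D_4$, and no $\tilde D_5$. So all valencies are at most 3, and no two trivalent vertices are adjacent.

An affine diagram containing $k$ trivalent vertices of $\Gamma$ has at most $k+2$ outgoing edges. Since $m\ge4$, we get $k\ge2$.

Write a nonzero relation as $x=x^+-x^-$, with nonnegative parts of disjoint supports. Both parts are nonzero, and $(x^\pm)^2=x^+\cdot x^-\ge0$. So both supports contain affine diagrams. Hence *a nonzero relation is nonzero at four or more trivalent vertices*.

Only one component $\Gamma_0$ of $\Gamma$ contains an affine diagram. Indeed, a second one would be vertical for a pencil defined in $\Gamma_0$, so it would itself be an affine diagram with $m=0$. By (2.3), relations vanish on the other components, which are negative definite.

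Let $\Delta$ be the simple graph on the trivalent vertices of $\Gamma_0$, two being adjacent when a chain of bivalent vertices joins them. It is connected, with valencies at most 3. By (2.3), a relation is an arithmetic progression along each chain. On a pendant chain it is determined by its value at the base. So $K(\Gamma)$ embeds in $\mathbb R^\Delta$, and $|\Delta|\ge\dim K(\Gamma)\ge5$. Equation (2.3) at $v\in\Delta$ now involves only $v$ and its neighbors in $\Delta$, each neighbor with a nonzero coefficient.

Since $|\Delta|\ge5$, we can choose adjacent $u,v\in\Delta$ such that $v$ has a neighbor at distance 2 from $u$. The equations at $u$ and $v$ are independent and involve at most six vertices.

If $|\Delta|\le9$, include these vertices in a set $S$ with $|S|\le6$ and $|\Delta\setminus S|\le3$. The restriction of $K(\Gamma)$ to $S$ has dimension at most 4. So some nonzero relation vanishes on $S$, which we have just excluded.

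Thus there are at least ten trivalent vertices. Their 30 or more edges end at the remaining vertices, of which there are at most 15, each of valency at most 2. Hence $\Delta$ is a cubic graph on ten vertices, and $\Gamma$ is obtained by subdividing each of its edges once.

By (2.3), relations are eigenvectors of the adjacency matrix of $\Delta$ with eigenvalue 1. This matrix has trace 0 and an eigenvalue 3, and its square has trace 30. If 1 had multiplicity six or more, the three eigenvalues left after removing $3,1^6$ would add up to $-9$. The sum of all squares would then be at least $9+6+27>30$.

So $\dim K(\Gamma)=5$, and $\Gamma$ spans $\operatorname{NS}(X)\otimes\mathbb Q$. The class
$$\tfrac52\sum_{v\in\Delta}v+2\sum_{v\in\Gamma\setminus\Delta}v$$
has intersection number 1 with every line of $\Gamma$, so it equals $h$. Then $h^2=25+30=55$ is odd, a contradiction. $\square$

### 5.4. Proof of Addendum 1.2

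Smooth sextics with 42 lines and smooth octics with 36 lines were constructed in [D2]. Equations and explicit lines are given in [DR3]. For example, the sextic
$$x_1x_2=x_3x_4,\qquad x_0^3+\dots+x_4^3=3\lambda x_0x_1x_2,\qquad\lambda^3\ne0,4,$$
has 21 vertical lines in each of its two cubic pencils.

For $D=1+3k$ with $k\ge1$, take the surface
$$q_1\cdot(x^3+y^3+z^3)+q_2\cdot xyz=0\quad\text{in }\mathbb P^1\times\mathbb P^2,$$
where $q_1,q_2$ are general quadratic forms on $\mathbb P^1$. It is a smooth K3 surface, obtained from the Hesse pencil by a quadratic base change. The very ample class $\mathcal O(k,1)$ has square $2+6k$, and the eight triangular fibers consist of 24 lines.

For $D=2+4k$, take the quartic $x^4-y^4=z^4-w^4$, with hyperplane class $h_0$. The pencil $f$ given by
$$x^2-y^2=t(z^2-w^2),\qquad t(x^2+y^2)=z^2+w^2$$
has quadrangles of lines at $t=0,\infty,\pm1,\pm i$. The class $h_0+kf$ is very ample of square $4+8k$, and it embeds these 24 curves as lines. $\square$
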